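\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}

\title{Consistent three-component lattice equations\\
with general edge equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three-component lattice systems that have one equation on each
edge, evolve in all directions, depend on lattice parameters and are
consistent around the cube. Hietarinta's search for such systems assumed
that the edge equation is quasilinear and that it contains only two
shifted variables. We remove each assumption in turn. For two shifted
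variables and arbitrary degree, every system is given by one formula built
from two commuting $3\times3$ matrices. For quasilinear edge equations with
three shifted variables, we determine all systems with fractional linear
evolution. This gives new equations, including a family of Sawada--Kotera
type parametrized by $\mathfrak{sp}(4)$.
\end{abstract}

\section{Introduction}
Consistency around the cube (CAC) \cite{NW,BS} has led to a classification
of scalar quad equations \cite{ABS}. Much less is known for systems such as
the lattice Boussinesq (BSQ) equation \cite{NPCQ}. Write $W=(x,y,z)$ for
the dependent variables, denote shifts by subscripts, and let
$p,q,r=p_1,p_2,p_3$ be the lattice parameters. Then lattice BSQ consists of
one equation on each edge and one on the square:
\begin{equation}
y_i+z=xx_i,\qquad z_{12}+y=xx_{12}+\frac{p-q}{x_1-x_2}.
\end{equation}

Hietarinta \cite{H} searched for systems of this shape. He took the edge
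equation to have constant coefficients, to be quasilinear (affine in $W$
and in $W_i$), and to contain only two shifted variables. He found four
systems that evolve in all directions, called A-2, B-2, C-3 and C-4, and
raised the possibility of further ones under weaker conditions.

The four systems have since been given a direct linearization \cite{ZZN},
Lax pairs \cite{ZZN,BH} and fourth-order analogues \cite{TZZ}. Sun, Zhang
and Nijhoff \cite{SZN} recently constructed a BSQ analogue of Q3, whose
edge equations contain the lattice parameters. It degenerates to a
$PGL(3)$-invariant system, studied further in \cite{NPZZ}, whose edge
equation is not quasilinear. We know of no extension of the classification
itself.

We give two extensions. Theorem~\ref{T1} keeps two shifted variables and
allows an edge equation of any degree. Theorem~\ref{T2} keeps
quasilinearity and allows three shifted variables. It shows that further
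systems do exist. With $\sy W{W'}=z'-z-xy'+yx'$, a simple one is
\begin{equation}\label{simple}
z_i-z=xy_i-yx_i,\qquad
\frac{p+q}{\sy W{W_{12}}}+\frac{p-q}{\sy{W_1}{W_2}}+pq=0 .
\end{equation}

We read the edge equations as incidences of points with lines or planes.
As three-dimensional systems such lattices are known. They are the
Desargues maps of Doliwa \cite{D1} and the Cox lattices related to the
discrete BKP equation \cite{D2,KS}.

Section 2 sets out the assumptions and simplifies the edge equations.
Section 3 derives the form of the equation on the square, and Section 4
solves the remaining conditions.

\section{The edge part}
\subsection{Evolution}
A \emph{system} consists of an irreducible polynomial equation
$\mathcal E(W,W_i)=0$ with constant coefficients, imposed on every edge,
and a rational map
\[
W_{12}=\Phi(W,W_1,W_2;p,q).
\]
This map solves the two edge equations ending at $W_{12}$ and is symmetric
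under $(W_1,p)\leftrightarrow(W_2,q)$. The lattice parameters lie on an
irreducible algebraic curve. A reparametrization replaces each $p_i$ by
$\kappa(p_i)$, where $\kappa$ is a nonconstant rational function. We work
over $\C$, and all data are generic. We require:
\begin{enumerate}
\item Each vertex of the square is a rational function of the other three,
and two opposite vertices obey no relation.
\item $\Phi$ does depend on the lattice parameters.
\item The three ways of computing $W_{123}$ agree (CAC).
\end{enumerate}
Let $S(W)$ be the surface $\{W':\mathcal E(W,W')=0\}$. It is irreducible in
all cases below, so by requirement 1 the map $W_2\mapsto W_{12}$ is
birational from $S(W)$ to $S(W_1)$.

\subsection{Classification}
We consider two types of edge equation.

\paragraph{Type I: two shifted variables.}
Here $\mathcal E$ is free of $z_i$ and defines an irreducible curve $C_W$
in the $(x_i,y_i)$-plane. No degree is prescribed. We assume that $z$ can
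be recovered rationally from $x,y$ and $C_W$. We also assume that the edge
equations determine $x_{12},y_{12}$, in the sense that two of the curves
meet in exactly one point apart from points common to all. Both assumptions
hold in \cite{H}.

\begin{lemma}\label{L1}
After a birational change of $(x,y)$, an edge equation of type I reads
$l\,u_i=0$, where $u=(1,x,y)^t$ and $l=l(W)$ is a row vector.
\end{lemma}

The proof is in Appendix A. We regard $u$ as a point and $l$ as a line of
$\PP^2$, so that $l\propto u_1\times u_2$ and
$u_{12}\propto l_1\times l_2$. We identify $W$ with the pair $(u,l)$. These
pairs fill an irreducible hypersurface $H\subset\PP^2\times\PP^{2*}$, which
projects onto both factors.

\paragraph{Type II: quasilinear.}
In homogeneous coordinates $W\in\C^4$ the equation is $W^tAW_i=0$. Rank one
makes it reducible. Rank two gives $g(W_1)=f(W)=g(W_2)$, against
requirement 1.

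For rank three, a projective change of $W$ gives $l(W)u_i=0$. Here $l$ must
contain $z$, since otherwise $u_{12}$ would be a function of $u$. So the
equation is of type I.

There remains $\det A\ne0$, which we call \emph{Case E}. In this case we
add:
\begin{enumerate}
\item[4.] For fixed $W$, the homogeneous coordinates of $W_{12}$ are
bilinear in those of $W_1$ and $W_2$.
\end{enumerate}
The four systems of \cite{H} have this property. For type I nothing of the
kind is assumed.

\subsection{Reversal symmetry}
Consider type I. The fibres of $H$ over $u$ are parametrized by $z$, so
they are irreducible. The fibres over $l$ are irreducible too: for fixed
$W_1,W_2$ the vertex $W$ runs through such a fibre, and it is a rational
function of $z_{12}$.

Now reverse all lattice directions and exchange $u$ with $l$. The edge
equation and requirements 1 and 2 are preserved. So is CAC. Indeed, the
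consistent cubes form an irreducible variety of dimension nine. By
requirement 1 a cube is determined by $W_{123},W_{12},W_{13},W_{23}$, and
these data also range over an irreducible variety of dimension nine. Hence
generic reversed data come from a consistent cube.

Every statement derived from these properties therefore has a \emph{dual}.

\section{CAC}
\subsection*{Type I}
Fix $W$ and put $s_i=(W_i,p_i)$. As $s_2$ varies, $l_{12}$ fills a dense
subset of $\PP^{2*}$. This is because $W_{12}$ fills $S(W_1)$, and a fibre
of $H$ over $\PP^{2*}$ is a plane curve, which meets the line $l_1$.

\paragraph{Separation of variables.}
The lines $l_{12},l_{13},l_{23}$ pass through $u_{123}$, so they are
linearly dependent. Choose two further directions $a,b$, with data
depending rationally on $W$, and a vector $\epsilon$ representing $l_{ab}$.
There is a unique vector $\lambda_i=\lambda(s_i)$ such that $\lambda_i$
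represents $l_{ia}$ and $\lambda_i-\epsilon$ represents $l_{ib}$.

The vectors $\lambda_1,\lambda_2,\epsilon$ are independent. Now $l_{12}$
lies in the span of $\lambda_1,\lambda_2$ and also in the span of
$\lambda_1-\epsilon,\lambda_2-\epsilon$. So we may take
\begin{equation}\label{sep}
l_{12}=\lambda_1-\lambda_2 .
\end{equation}

\paragraph{The hypersurface $H$.}
Move $s_1$ and $s_2$ along generic arcs, with parameters $t_1,t_2$, so that
$l_1$ and $l_2$ keep passing through the fixed point $u_{12}$. Then
$l_{12}$ stays on the fibre of $H$ over $u_{12}$. It moves with each $t_i$,
since for fixed $s_1$ the line $l_{12}$ has two degrees of freedom while
$u_{12}$ has one, and likewise for fixed $s_2$.

Thus $\lambda_1-\lambda_2$, $\dot\lambda_1$ and $\dot\lambda_2$ all lie in
the two-dimensional subspace that represents the tangent to the fibre.
Along a level curve of $l_{12}$ in the $(t_1,t_2)$-plane this subspace is
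constant, while both $t_i$ vary. Hence both arcs $\lambda_i(t_i)$ are
parallel to it, and it contains $\lambda_1-\lambda_2$ for all $t_1,t_2$.

So the fibres of $H$ over $u$ are lines. By duality the fibres over $l$ are
lines as well. Therefore $H$ has bidegree $(1,1)$:
\begin{equation}\label{lMu}
l\,M\,u=0,
\end{equation}
where $M$ is a constant matrix. Its rank is at least two because $H$ is
irreducible. In particular $l_i$ is a birational coordinate on $S(W)$, with
$u_i\propto l\times l_iM$.

\paragraph{The equation on the square.}
By \eqref{lMu} at $W_{12}$, the vector $(\lambda_1-\lambda_2)M$ lies in the
span of $l_1,l_2$. So the affine lines $\lambda_iM+\C l_i$ meet pairwise.
Three of them have independent directions, so they all pass through one
point $-m_0$:
\begin{equation}\label{mi}
m_i:=\lambda_iM+m_0\in\C\,l_i .
\end{equation}
Here $m_i\neq0$, because $l_{12}M\ne0$. The map
$\lambda\mapsto[\lambda M+m_0]$ is therefore the projection of
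$\PP^3\supset\C^3$ onto $\PP^{2*}$ from a point $o$. It maps each surface
$\Sigma_p=\lambda(S(W)\times\{p\})$ birationally.

If $\Sigma_p$ did not move with $p$, then $\lambda$ and $\Phi$ would be
free of parameters. So these surfaces sweep out $\C^3$, and $\lambda_1$ is
a generic point of space. By \eqref{sep}, the birational map
$W_2\mapsto l_{12}$ is the projection of $\Sigma_q$ from $\lambda_1$. The
degree of this projection is $\deg\Sigma_q$. Hence \emph{each $\Sigma_q$ is
a plane}, and it does not contain $o$.

Scale the equations of these planes, as linear forms in homogeneous
coordinates, so that they agree at $o$. Their differences vanish at $o$,
so they are linear forms in $m=\lambda M+m_0$. Thus $\Sigma_p$ has an
equation $\lambda k+m\,j_p=h$, where $k\neq0$, $j_p$ and $h$ depend on $W$.
We may take $j_{p_0}=0$ for one generic value $p_0$. Subtraction gives
\begin{equation}\label{F}
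l_{12}M=m_1-m_2,\qquad l_{12}\,k=m_2\,j_q-m_1\,j_p .
\end{equation}
For singular $M$, the condition $o\notin\Sigma_p$ says that $k\notin\im M$.

\subsection*{Case E}
Let $C_0=1$ and $C_n^tC_{n+1}=A$. At each vertex with $n_1+n_2+n_3=n$
replace $W$ by $C_nW$. The edge equation becomes $W\cdot W_i=0$. We regard
even vertices as points and odd vertices as planes of $\PP^3$.

A square then consists of two points $P,P'$ on a line and two planes $E,E'$
through it. We call the square \emph{normalized} if
\[
\det(P,P',v,w)=E(v)E'(w)-E(w)E'(v)\qquad\text{for all }v,w,
\]
that is, $P\wedge P'=*(E\wedge E')$. For a skew form $J$ on points, define
the skew form $J^*$ on planes by $J^*(E,E')=J(P,P')$ on normalized squares.
The next lemma is proved in Appendix B.

\begin{lemma}\label{L2}
On normalized squares the equation has the form
\[
Q(P,P')+R(E,E')+J(P,P')=0 ,
\]
where $Q,R$ are nonzero symmetric forms and $J$ is skew. They depend only
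on the lattice parameters and on the level $n$ of the square.
\end{lemma}

Take a unimodular basis with $W=e_0$, and identify three-vectors with
four-vectors whose zeroth component vanishes. By requirement 4,
\[
W_i=(0,\xi_i),\qquad W_{ij}=(S_{ij},\,\xi_i\times\xi_j),\qquad
S_{ij}=\xi_i^t\,\cS(p_i,p_j)\,\xi_j,
\]
where $\cS(q,p)=-\cS(p,q)^t$. Put $a=\xi_1\times\xi_2$,
$b=\xi_1\times\xi_3$ and $\delta=\det(\xi_1,\xi_2,\xi_3)$. The edge
equations alone give
\[
W_{123}=(-\delta,\ S_{23}\xi_1-S_{13}\xi_2+S_{12}\xi_3).
\]
Since $a\times b=\delta\xi_1$, the square
$(W_{12},W_{13};W_1,W_{123})$ is normalized. Write its equation as
\[
\alpha(W_{12},W_{13})+\beta(W_1,W_{123})=0,
\]
where $\alpha$ is bilinear, $\beta$ is symmetric, and both depend on $q,r$.
By the symmetry between the directions, CAC is equivalent to this one
identity. Expanded, it reads
\begin{equation}\label{Ecac}
\alpha_0(S_{12}S_{13}-S_{12}T'-S_{13}T)+S_{23}\beta(\xi_1,\xi_1)
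+\alpha(a,b)-\delta\beta(\xi_1,e^0)=0,
\end{equation}
where $e^0$ is the plane $(1,0,0,0)$, $\alpha_0=\alpha(W,W)\neq0$, and
\begin{equation}\label{TT}
\alpha_0T=\beta(\xi_1,\xi_2)-\alpha(a,W),\qquad
\alpha_0T'=-\beta(\xi_1,\xi_3)-\alpha(W,b).
\end{equation}

\section{Solutions}
\subsection*{Type I}
Fix $W$ and $W_{12}$. Then $W_i$ is determined by the point $u_i$ of $l$,
through $l_i=u_{12}\times Mu_i$. By requirement 1, $u_1\mapsto u_2$ is a
M\"obius transformation $\mu$ of $l$. Applying the first equation of
\eqref{F} to $Mu_1$ and $Mu_2$ fixes the scales of $m_2$ and $m_1$. The
second equation then becomes the equation of $\mu$:
\begin{multline}\label{mu}
(l_{12}k)\det(u_{12},Mu_1,Mu_2)=(l_{12}M^2u_1)\det(u_{12},Mu_2,j_q)\\
-(l_{12}M^2u_2)\det(u_{12},Mu_1,j_p).
\end{multline}
It is not an identity, as one sees by setting $u_1=u_2$.

The dual of \eqref{F} describes the same map:
\begin{equation}\label{Fd}
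Mu=\eta_1u_1-\eta_2u_2,\qquad k^*u=\eta_2\,j^*_pu_2-\eta_1\,j^*_qu_1 .
\end{equation}
The starred row vectors depend on $W_{12}$, and $j^*_{p_0}=0$. We first
show that
\begin{equation}\label{jp}
j_p=\kappa_p(W)\,M^2u,\qquad j_p^*=\kappa^*_p(W_{12})\,l_{12}M^2 .
\end{equation}
By duality it suffices to prove the first formula.

\emph{Suppose $M^3\ne0$.} Eliminating $\eta_1,\eta_2$ from \eqref{Fd} by
Cramer's rule shows that $Mu$ is a fixed point of $\mu$. Setting
$u_1=u_2=Mu$ in \eqref{mu} gives
\[
(l_{12}M^3u)\det(u_{12},M^2u,j_q-j_p)=0 .
\]
Since $W_{12}$ is independent of $W$, \eqref{jp} follows.

\emph{Suppose $M^3=0$.} Choose coordinates with $Mu=(0,1,x)^t$ and
$l=(z,-x,1)$. Then \eqref{F} reads $z_{12}(x_1-x_2)=F_p-F_q$, with
$F_p=\alpha_px_1+\beta_pz_1+\gamma_p$ and coefficients depending on $W$.
Since $z_i=x_{12}x_i-y_{12}$, the map $x_1\mapsto x_2$ is affine with slope
$g_p/g_q$. The dual equation gives the slope $g^*_q/g^*_p$. Here
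\[
g_p=z_{12}-\alpha_p(W)-\beta_p(W)x_{12},\qquad
g^*_p=y-\alpha^*_p(W_{12})-\beta^*_p(W_{12})x .
\]
So $g_pg_p^*$ is independent of $p$.

If $g_p$ depended on $p$, its zero set would move with $p$ and would have
to be a pole of $g_p^*$. Such poles involve only $W_{12}$, so $g_p$ would
not depend on $W$. Then $g_q^*/g_p^*$ would be independent of $y$, hence
equal to $1$, and $g_p=g_q$ after all. So $\alpha_p,\beta_p$ do not depend
on $p$, which is \eqref{jp}.

\paragraph{The matrix $K$.}
From now on scale $u_1,u_2$ so that $u_1-u_2=Mu$. Since $m_iMu_i=0$,
\begin{equation}\label{swap}
m_2M^2u=-l_{12}M^2u_1,\qquad m_1M^2u=-l_{12}M^2u_2 .
\end{equation}
At $p=p_0$, equations \eqref{F} and \eqref{Fd} now give
\[
l_{12}\,k/\kappa_q=-l_{12}M^2u_1=k^*u/\kappa_q^* .
\]
As $W$ and $W_{12}$ are independent, there is a constant matrix $K_q$ with
$k/\kappa_q=K_qu$ and $k^*/\kappa^*_q=l_{12}K_q$. The directions of both
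vectors are independent of $q$, so the matrices $K_q$ are proportional:
$K_q=K/\kappa(q)$. After the reparametrization by $\kappa$, the plane
equations are
\begin{equation}\label{planes}
\lambda_iKu+p_i\,m_iM^2u=h,
\end{equation}
and the equation on the square is
\begin{equation}\label{F2}
l_{12}M=m_1-m_2,\qquad l_{12}Ku=(q\,m_2-p\,m_1)M^2u .
\end{equation}

\paragraph{The last condition.}
Take any $K$ and any $M$ of rank at least two with $\im K+\im M=\C^3$. For
generic $m_0$ and $h$, equations \eqref{mi} and \eqref{planes} determine
$\lambda_i$, and $l_{ij}=\lambda_i-\lambda_j$ is the solution of
\eqref{F2}. These three lines meet in a point $u_{123}$.

Any line $l_{123}$ with $l_{123}Mu_{123}=0$ satisfies
$l_{123}M=\sum c_j\lambda_j$ with $\sum c_j=0$. Equation \eqref{F2} on the
square based at $W_i$ reads
\[
l_{123}Ku_i=-\sum_jc_jp_j(\lambda_j-\lambda_i)M^2u_i
=-\sum_jc_jp_j\,m_jMu_i .
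\]
So it is $\omega u_i=0$, with the same row vector
$\omega=l_{123}K+\sum c_jp_jm_jM$ for $i=1,2,3$. By \eqref{planes},
\[
\omega Mu=l_{123}KMu-\sum_j c_j\lambda_jKu=l_{123}(KM-MK)u .
\]
The points $u_1,u_2,u_3,Mu$ are distinct and lie on $l$. Hence
$\omega u_1=0$ implies the other two equations exactly when $\omega Mu=0$.
For fixed $W$ the line $l_{123}$ is generic, so CAC is equivalent to
$KM=MK$.

For commuting matrices, $\im K+\im M=\C^3$ says that $K$ is invertible on
the generalized kernel of $M$. This is the self-dual condition
$\det(K+pM^3)\not\equiv0$.

Requirements 1 and 2 then hold as well. The planes \eqref{planes} move with
$p$, so $W_2\mapsto W_{12}$ is a projective isomorphism in the coordinates
$l_2,l_{12}$. Also \eqref{F2} is its own dual by \eqref{swap}, which gives
the backward evolution. We have proved:

\begin{theorem}\label{T1}
Up to birational changes of variables and reparametrization, the systems of
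type I satisfying requirements 1--3 are exactly
\begin{equation}\label{master}
lMu=0,\qquad l\,u_i=0,\qquad
l_{12}\bigl(Ku+M^2(qu_1-pu_2)\bigr)=0,
\end{equation}
where $u_1,u_2$ are scaled so that $u_1-u_2=Mu$, and the constant matrices
satisfy
\[
\operatorname{rank}M\ge2,\qquad KM=MK,\qquad \det(K+pM^3)\not\equiv0 .
\]
\end{theorem}

We can conjugate the pair $(M,K)$ and rescale each matrix. A shift of the
parameters adds a multiple of $M^3$ to $K$. If $Z$ is an invertible
polynomial in $M$, the substitution $u\mapsto Z^{n_1+n_2+n_3}u$ changes
$(M,K)$ into $(Z^{-1}M,Z^{-3}K)$. The Jordan form of $M$ then leaves four
cases.

\paragraph{Case A:} $Mu=(1,0,-x)^t$, $l=(x,-z,1)$, $Ku=(0,x,y+b_0x)^t$.
This is A-2:
\[
x_iz=y_i+x,\qquad z_{12}=b_0+\frac yx+\frac{px_1-qx_2}{x(z_1-z_2)} .
\]

\paragraph{Case B:} $Mu=(0,1,x)^t$, $l=(z,-x,1)$, $K=1+b_0M-a_0M^2$.
This is B-2:
\[
x_ix=y_i+z,\qquad
z_{12}+y=a_0+b_0(x_{12}-x)+xx_{12}+\frac{p-q}{x_1-x_2} .
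\]

\paragraph{Case C:} $M=\operatorname{diag}(1,1,0)$, $l=(x,-1,z)$, and $K$
is block diagonal with last entry $1$. With four arbitrary constants,
\[
y_iz=x_i-x,\qquad
yz_{12}=k_1xx_{12}+k_2x+k_3x_{12}+k_4+z\,\frac{py_1z_2-qy_2z_1}{z_1-z_2}.
\]
Affine changes of $x$ and of the parameters give C-3 if $k_1=0$, and C-4
otherwise.

\paragraph{Case D:} $M=1$, $l=(y-zx,z,-1)$, and $K$ is arbitrary:
\[
y_i-y=z(x_i-x),\qquad
\frac{z_{12}-z_1}{z_{12}-z_2}=\frac{l_1(K+p)u}{l_2(K+q)u}.
\]
For $K=0$ this is the $PGL(3)$-invariant system of \cite{SZN,NPZZ} in other
variables.

\subsection*{Case E}
\paragraph{Dependence on the parameters.}
Fix $W$. By \eqref{Ecac}, the product $(S_{12}-T)(S_{13}-T')$ is
independent of $p$. By requirement 2, each factor depends on $p$. Unique
factorization of polynomials in the $\xi_i$ gives
\[
S_{12}=T+fU,\qquad S_{13}=T'+U'/f,
\]
where $f$ is a nonconstant scalar function of $p$, and $U,U'$ are free of
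$p$.

Fixing $r$ shows that there is one function $\kappa(p)$ in which $\cS(p,q)$
has degree one for all $q$. Reparametrize by $\kappa$. Then $\cS(p,q)$ has
a single pole $p=\iota(q)$, with $\iota(q)\neq\iota(r)$, and
\begin{equation}\label{Tpole}
T=\xi_1^t\,\cS(\iota(r),q)\,\xi_2,\qquad
T'=\xi_1^t\,\cS(\iota(q),r)\,\xi_3 .
\end{equation}
The symmetry of $\cS$ gives $\iota\circ\iota=\mathrm{id}$.

At $\xi_2=\xi_1$, equation \eqref{Ecac} reduces to
$S_{12}(S_{13}-T')=T(S_{13}-S_{23})$. If $\iota=\mathrm{id}$, then
$T'=S_{23}$ there, so $\xi^t\cS(p,q)\xi=T$ is independent of $p$. Being
antisymmetric in $p,q$, it vanishes. This contradicts $R\neq0$ in
Lemma~\ref{L2}.

So $\iota$ is a nontrivial involution. A M\"obius change of $\kappa$ makes
$\iota(q)=-q$, and then
\begin{equation}\label{Spoly}
(p+q)\,\cS(p,q)=A_0+p\,\Gamma-q\,\Gamma^t+pq\,A_2,
\qquad A_0,A_2\text{ skew}.
\end{equation}

We must check that one $\kappa$ serves for all $W$. By \eqref{TT},
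\eqref{Tpole} and \eqref{Spoly}, the restrictions of $R_{pq}$ and
$\beta_{qr}$ to the planes through $W$ are multiples of $\Gamma+\Gamma^t$.
This holds for every $W$, so all these forms are multiples of one form $R$.
The original system is autonomous, so $Q_{pq}$ is $\beta_{pq}$ written in
other coordinates. Hence all $Q_{pq}$ are multiples of one form $Q$.

It follows that $\xi^t\cS\xi=-R_{pq}(\xi,\xi)/Q_{pq}(W,W)$ depends on the
parameters through a factor that is independent of $W$. For fixed $q$ this
factor is a M\"obius function of $\kappa(p)$ with its pole at $\iota(q)$.
So $\kappa$ and $\iota$ can be chosen independently of $W$.

Scale the equation so that $Q_{pq}=(p+q)Q$. By \eqref{Spoly} it becomes
\[
(p+q)Q(W,W_{12})+(p-q)R(W_1,W_2)
+\bigl(J_0+(p+q)J_1+pqJ_2\bigr)(W,W_{12})=0,
\]
with constant skew forms $J_\nu$.

\paragraph{The odd squares.}
Choose the basis so that $Q(e_0,e_0)=1$ and $Q(e_0,a)=0$ for all
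three-vectors $a$. Write
\begin{gather*}
R(\xi_i,\xi_j)=\xi_i\cdot G\xi_j=G_{ij},\qquad R(e^0,\xi)=g\cdot\xi,\\
J_\nu(e_0,a)=j_\nu\cdot a,\qquad J_\nu(a,b)=h_\nu\cdot(a\times b).
\end{gather*}
Passing to $J^*_\nu$ exchanges $j_\nu$ and $h_\nu$. We have
\[
(p+q)S_{12}=-(p-q)G_{12}-\bigl(j_0+(p+q)j_1+pqj_2\bigr)\cdot a,
\]
and \eqref{Tpole} gives
\begin{align*}
(q-r)T&=(q+r)G_{12}-\bigl(j_0-qrj_2+(q-r)j_1\bigr)\cdot a,\\
(q-r)T'&=-(q+r)G_{13}+\bigl(j_0-qrj_2-(q-r)j_1\bigr)\cdot b .
\end{align*}
Scale so that $\beta=(q+r)R$, and compare with \eqref{TT}. First
$\alpha_0=q-r$, so the symmetric part of $\alpha$ is $(q-r)Q$. Then
$\alpha(a,W)+\alpha(W,a)=0$, which forces $j_1=0$. As $W$ is generic,
\[
J_1=0,\qquad \alpha=(q-r)Q-J_0+qrJ_2 .
\]

\paragraph{The remaining conditions.}
With these $\alpha$ and $\beta$, the factors $S_{12}-T$ and $S_{13}-T'$ are
proportional to $(p+r)/(p+q)$ and to its inverse. So the left side of
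\eqref{Ecac} is free of $p$, and we may evaluate it at $p=\infty$. There
\[
S_{12}=-G_{12}-q\,j_2\cdot a,\qquad S_{13}=-G_{13}-r\,j_2\cdot b .
\]
Using $G_{11}\,\xi_2\times\xi_3-G_{12}\,b+G_{13}\,a=\delta\,G\xi_1$, we
find that \eqref{Ecac} becomes
\begin{multline}\label{last}
(q-r)\Bigl[Q(a,b)-G_{11}G_{23}+G_{12}G_{13}
+\tfrac12(j_0\cdot a)(j_2\cdot b)+\tfrac12(j_2\cdot a)(j_0\cdot b)\Bigr]\\
+\delta\,\xi_1\cdot\Bigl[(q+r)\bigl(\tfrac12j_2\times j_0-g\bigr)
-(Gj_0+h_0)-qr(Gj_2-h_2)\Bigr]=0 .
\end{multline}

The coefficients of $1$, $qr$ and $q+r$ vanish exactly when $W$ is an
eigenvector of $RJ_0+J_0^*Q$, of $RJ_2-J_2^*Q$ and of
$RQ-\frac12J_2^*J_0$, respectively. Since $W$ is generic, these matrices
are scalar. The first two are traceless, so
\begin{equation}\label{c1}
RJ_0+J_0^*Q=0,\qquad RJ_2-J_2^*Q=0,\qquad
RQ-\tfrac12J_2^*J_0\in\C\cdot1 .
\end{equation}
The coefficient of $q-r$ is a symmetric bilinear form in $a,b$, because
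$G_{11}G_{23}-G_{12}G_{13}=a\cdot(\operatorname{adj}G)\,b$. So it suffices
to take $\xi_3=\xi_2$. The condition is then that, on all normalized
squares,
\begin{multline}\label{c2}
Q(P,P)Q(P',P')-Q(P,P')^2+J_0(P,P')J_2(P,P')\\
=R(E,E)R(E',E')-R(E,E')^2 .
\end{multline}

\begin{theorem}\label{T2}
Let a system of Case E satisfy requirements 1--4. In the variables of
Section 3, and after a reparametrization, its equation on normalized
squares based at a point is
\begin{equation}\label{Eq}
(p+q)\,Q(W,W_{12})+(p-q)\,R(W_1,W_2)+(J_0+pqJ_2)(W,W_{12})=0 .
\end{equation}
On squares based at a plane it is the same with $(Q,R,J_0,J_2)$ replaced by
$(R,Q,-J_0^*,J_2^*)$. The constant symmetric forms $Q,R\ne0$ and skew forms
$J_0,J_2$ satisfy \eqref{c1} and \eqref{c2}.

Conversely, for any such forms these two equations satisfy requirements
1--4.
\end{theorem}

\begin{proof}
The computation above treats a cube based at a point, in both directions of
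the implication. The replacement $(Q,R,J_0,J_2)\mapsto(R,Q,-J_0^*,J_2^*)$
is an involution and clearly preserves \eqref{c2}. It preserves \eqref{c1}
by transposition, because $J_0J_2^*+J_2J_0^*$ is scalar. So the same
computation applies at every level.

Equation \eqref{Eq} is linear in the position of $W_{12}$ on its line, with
coefficient $(p+q)Q(W,W)\neq0$. The same holds for the other three
vertices, since $Q,R\ne0$. This gives requirements 1 and 4, and $R\neq0$
gives requirement 2.
\end{proof}

\paragraph{Case E.1: $J_2$ is nondegenerate.}
Scale \eqref{Eq} so that $\Pf J_2=1$. Then $J_2^*=-J_2^{-1}$. Put
$\sy vw=v^tJ_2w$, and identify the plane $J_2v$ with the point $v$. The
edge equation becomes $\sy W{W_i}=0$. A square is normalized when
$\sy W{W_{12}}=\sy{W_1}{W_2}=:\sigma$.

Write $Q(v,w)=\sy{Kv}w$ with $K\in\mathfrak{sp}(4)$. The last two
conditions in \eqref{c1} say that $R=KJ_2^{-1}$, that is,
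$R(W_1,W_2)=\sy{KW_1}{W_2}$, and that $J_0=J_2(2K^2-c)$ for some constant
$c$.

To find $c$, put
\[
\tau=\sy{K^2W}{W_{12}}/\sigma,\qquad \tau'=\sy{K^2W_1}{W_2}/\sigma .
\]
Split $\C^4$ into the span of $W,W_{12}$ and the span of $W_1,W_2$. Then
$\tau,\tau'$ are half the traces of the diagonal blocks of $K^2$. The
diagonal blocks $K_+,K_-$ of $K$ are traceless, so
\[
\tau+\tau'=\tfrac12\tr K^2,\qquad \tau-\tau'=\det K_--\det K_+ .
\]
Condition \eqref{c2} reads $\det K_++2\tau-c=\det K_-$. It holds exactly
for $c=\frac12\tr K^2$. For this value $J_0^*=(2K^2-c)J_2^{-1}$, and the
first condition in \eqref{c1} holds too.

The two equations of Theorem~\ref{T2} now coincide. So for \emph{every}
nonzero $K\in\mathfrak{sp}(4)$ we have the autonomous consistent system
\begin{equation}\label{E1}
\begin{gathered}
\sy W{W_i}=0,\\
\frac{\sy{(K^2+(p+q)K)W}{W_{12}}}{\sy W{W_{12}}}
-\frac{\sy{(K^2-(p-q)K)W_1}{W_2}}{\sy{W_1}{W_2}}+pq=0 .
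\end{gathered}\tag{E-1}
\end{equation}
If $\sy{KW}{W'}$ is the product of the zeroth coordinates, then $K^2=0$ and
we get \eqref{simple}.

The change $p\mapsto1/p$ turns $(Q,R,J_0,J_2)$ into $(Q,-R,J_2,J_0)$. Hence
\eqref{E1} also covers all solutions with $J_0$ nondegenerate.

\paragraph{Case E.2: $J_0=J_2=0$ and $Q=R=1$.}
Conditions \eqref{c1} are obvious, and \eqref{c2} says that the Hodge star
is an isometry. Define $[W,W_1,W_2]\cdot v=\det(W,W_1,W_2,v)$. We get the
autonomous, $SO(4)$-invariant consistent system
\begin{equation}
W\cdot W_i=0,\qquad
W_{12}\propto(p+q)\,[W,W_1,W_2]-(p-q)(W_1\cdot W_2)\,W. \tag{E-2}
\end{equation}

\section{Discussion}
\paragraph{Two shifted variables.}
Theorem~\ref{T1} shows that allowing an edge equation of arbitrary degree
adds only Case D to the list A-2, B-2, C-3, C-4. It also proves that this
list is complete for its own edge equations under requirements 1--3. In
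\cite{H} the form of the $z$-equation came from a pole argument for the
generic case. Here it follows from the planarity of $\Sigma_p$.

Requirement 2 cannot be omitted. With the edge equation of Case B, take
\[
z_{12}=\frac{F_1-F_2}{x_1-x_2},\qquad F_i=x_i(z_i-xx_i+y+z).
\]
This has the form \eqref{sep}, so $x_{123}$ and $y_{123}$ are well defined.
The equation says that $z_i-xx_i+y$ takes equal values on opposite edges,
so $z_{123}$ is well defined too. Thus the system is consistent, although
$F_i$ is quadratic in the shifted variables. It does not appear in
\cite{H}.

\paragraph{Three shifted variables.}
No point transformation takes Case E to type I. In type I all surfaces
$S(W)$ through a point share the $z$-line through it. In Case E they are
all the planes through that point, and these share no curve.

The usual construction \cite{BS} gives a $3\times3$ Lax pair, compatible up
to a scalar factor. Its matrix is the linear map
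$W_3\mapsto(p+r)W_{13}$, which has degree one in the spectral parameter $r$
and determinant proportional to $(p-r)(p+r)^2$.

System \eqref{E1} is tied to the Sawada--Kotera operator. In the
coordinates of \eqref{simple}, the edge equations imply
$x_{12}-x=\chi(x_1-x_2)$ and $y_{12}-y=\chi(y_1-y_2)$ for some $\chi$. For
$K=\frac12\operatorname{diag}(s+t,\,t-s,\,s-t,\,-s-t)$, substitution turns
\eqref{E1} into
\begin{equation}\label{SK}
\bigl[(s+t)z+(s-t)xy\bigr]\Bigl(\frac{p+q}\chi+p-q\Bigr)=X_1Y_2-X_2Y_1,
\end{equation}
where $X_i=p_i(x_i-x)+s(x_i+x)$ and $Y_i=p_i(y_i-y)+t(y_i+y)$.

Let $\theta_a$ solve $\theta'''+U\theta'=a\theta$. Differentiation shows
that
\[
N_{ab}:=2(\theta_a''\theta_b'-\theta_a'\theta_b'')
=(a+b)\Omega_{ab}+(a-b)\theta_a\theta_b
\]
for a primitive $\Omega_{ab}$ of $\theta_a\theta_b'-\theta_a'\theta_b$. Put
$(x,y,z)=(\theta_s,\theta_t,\Omega_{st})$, and let a shift be the Moutard
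transformation $\theta_a\mapsto-\Omega_{pa}/\theta_p$ \cite{AN}. Then
$\chi=\theta_p\theta_q/\Omega_{pq}$, and \eqref{SK} is the Pl\"ucker
relation $N_{st}N_{pq}=N_{ps}N_{qt}-N_{pt}N_{qs}$.

Other discretizations of the Sawada--Kotera equation are known, for example
in differential-difference form \cite{Ad} and as coupled bilinear systems
\cite{FN}. To our knowledge \eqref{E1} and (E-2) are new.

\paragraph{What is not covered.}
We have not treated edge equations that contain lattice parameters, as in
\cite{SZN}, or the triangular systems of \cite{H}, which violate
requirement 1. The solutions of \eqref{c1} and \eqref{c2} with both $J_0$
and $J_2$ degenerate have not been reduced to a list of normal forms.

Finally, requirement 4 is a real restriction. The edge equation of
\eqref{simple} also admits two interlaced copies of lattice potential KdV,
\[
(x_{12}-x)(y_1-y_2)=(y_{12}-y)(x_1-x_2)=p-q .
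\]
Case E without requirement 4 remains open.

\appendix
\section{Proof of Lemma \ref{L1}}
This is the classical argument for homaloidal nets. The curves $C_W$ form a
family of dimension at least two, because $C_W$ passes through the
independent points $(x_1,y_1)$ and $(x_2,y_2)$.

Blow up the points of $\PP^2$ common to all the curves, including
infinitely near ones. The process stops, since each step lowers the
intersection number of two members. On the resulting surface the generic
members are linearly equivalent, and two of them meet only at their one
moving point.

They meet there transversally. Otherwise all members through a generic
point would share a tangent, so they would be integral curves of a
direction field and form a one-dimensional family.

Thus $C\cdot C=1$, and since $C$ is irreducible,
\[
h^0(\mathcal O(C))\le1+h^0(\mathcal O_C(C))\le3 .
\]
So the family is dense in a net without base points. This net maps the
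surface birationally onto $\PP^2$ and takes the curves to lines.\qed

\section{Proof of Lemma \ref{L2}}
The squares $(P,P';E,E')$ form a $(\PP^1)^4$-bundle over the Grassmannian
of lines. Those that solve the equation form an irreducible hypersurface
$\mathcal F=0$. By requirement 1, the section $\mathcal F$ has degree one
in each of $P,P',E,E'$. Let $d\in\mathbb Z$ be its degree in the Pl\"ucker
vector $L$ of the line.

Write $P\wedge P'=\nu L$ and $*(E\wedge E')=\nu'L$, so that $\nu,\nu'$ have
degree $-1$ in $L$. We may assume that the square is based at $P$, since
the statement is symmetric in points and planes. Fix $P=e_0$, and let $S$
be the zeroth coordinate of $P'$. By requirement 4 the equation is then
$\nu'S=\nu\,\xi_1^t\cS\xi_2$, which has degree $-1$ in $L$. It is divisible
by $\mathcal F$, so $d\le-1$.

Separate the symmetric and skew parts in both pairs:
\[
\mathcal F=\mathcal F_0+\nu'Q(P,P')+\nu R(E,E')+\nu\nu'J .
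\]
Here $\mathcal F_0,Q,R,J$ have degrees $d,\ d+1,\ d+1,\ d+2$ in $L$. For
fixed $P\in E$, the quantity $\mathcal F_0(P,P;E,E)$ is a form of negative
degree on the pencil of lines through $P$ in $E$. Hence $\mathcal F_0=0$.
Irreducibility of $\mathcal F$ now gives $Q,R\ne0$.

Next, $Q(P,P)$ is a form of degree $d+1\le0$ on the projective plane of
lines through $P$. So $d=-1$, and $Q(P,P)$ does not depend on the line. It
is therefore a quadratic form on $\C^4$. The same holds for $R$, while $J$
is linear in $L$. On normalized squares $\nu=\nu'$, and division by $\nu$
gives the lemma.\qed

\end{document}
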